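\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\link}{{\rm link}}
\newcommand{\sd}{{\rm sd}}
\newcommand{\aA}{{\mathcal A}}
\newcommand{\gG}{{\mathcal G}}
\newcommand{\pP}{{\mathcal P}}
\newcommand{\sS}{{\mathcal S}}
\newcommand{\uU}{{\mathcal U}}
\newcommand{\bB}{{\mathbf B}}
\newcommand{\bH}{{\mathbf H}}
\newcommand{\bI}{{\mathbf I}}
\newcommand{\bT}{{\mathbf T}}
\newcommand{\bW}{{\mathbf W}}
\newcommand{\kk}{{\mathbf k}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\sm}{{\smallsetminus}}

\begin{document}
\title[The locality formula for theta polynomials]
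{A direct proof of the locality formula for theta polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A formula of Athanasiadis expresses the $h$-polynomial of a triangulation
of a simplicial complex in terms of theta polynomials and barycentric
subdivisions of links. Its original proof rests on the theory of local
$h$-polynomials. This paper derives it from the definitions, by a single
interchange of two sums. Short elementary proofs are also given for its
principal consequences, namely the monotonicity theorem for theta positive
triangulations of homology balls and the gamma-positivity of the
$h$-polynomial of the antiprism triangulation of a homology sphere. Neither
the ${\bf cd}$-index nor real-rootedness is used.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Local $h$-polynomials were introduced by Stanley~\cite{Sta92} to describe,
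one face at a time, how the $h$-polynomial of a simplicial complex changes
under triangulation. Athanasiadis~\cite{Ath22} showed that the same purpose
is served by the theta polynomial
\begin{equation} \label{eq:theta-def}
\theta(\Gamma,x) = h(\Gamma,x) - h(\partial\Gamma,x)
\end{equation}
of a ball $\Gamma$ (definitions are collected in Section~\ref{sec:enu}).
His theory is built on a locality formula \cite[Theorem~3.4]{Ath22},
reproduced here as Theorem~\ref{thm:locality}. It leads to the other main
result of that work, a monotonicity theorem for triangulations of homology
balls \cite[Theorem~4.2]{Ath22}, and to a proof of Gal's
conjecture~\cite{Ga05} for antiprism triangulations of homology spheres
\cite[Corollary~6.1~(b)]{Ath22}. This paper gives simpler proofs of these
three results.

The only earlier proofs known to us are those of~\cite{Ath22}, and each of
them draws on other theorems. First, the locality formula is obtained by
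applying Stanley's formula \cite[Theorem~3.2]{Sta92} twice and a theorem of
Juhnke-Kubitzke, Murai and Sieg \cite[Theorem~4.4]{KMS19} once. The latter
is in turn proven by induction, from Stanley's formula and a recurrence for
derangement polynomials. Second, the monotonicity theorem requires
$\gamma$-positivity results for barycentric subdivisions of spheres and
balls, which come from the nonnegativity of the ${\bf cd}$-index
\cite{EK07, Ka06} or from real-rootedness theorems such as that of Brenti
and Welker~\cite{BW08}. Third, the application to antiprism triangulations
requires a real-rootedness theorem of Athanasiadis, Brunink and
Juhnke-Kubitzke \cite[Theorem~5.2]{ABK22}.

None of these is needed here. Once faces are counted by their carriers, the
locality formula reduces to the fact that a nonempty chain has a first
element. The positivity statements follow from explicit recursions with
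nonnegative coefficients. Apart from routine facts, they use one classical
theorem, also used in~\cite{Ath22}: Cohen--Macaulay complexes have
nonnegative $h$-vectors.

The paper is organized as follows. Section~\ref{sec:enu} fixes notation.
Section~\ref{sec:locality} proves the locality formula, using only the
definitions, and recovers the theorem of Juhnke-Kubitzke, Murai and Sieg
from it. Section~\ref{sec:bary} treats barycentric subdivisions by means of
two commuting differential operators. Section~\ref{sec:monotone} deduces
the monotonicity theorem and its analogue for spheres in one step, and
Section~\ref{sec:antiprism} deals with antiprism triangulations.

\section{Preliminaries on face enumeration}
\label{sec:enu}

This section recalls the necessary terminology, which agrees with that
of~\cite{Ath22}, and sets up a two-variable notation to be used from
Section~\ref{sec:bary} on.

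\subsection{Complexes and triangulations}
Simplicial complexes are finite and contain the empty face. The
\emph{$h$-polynomial} of an $(n-1)$-dimensional complex $\Delta$ is
\begin{equation} \label{eq:h-def}
h(\Delta,x) = \sum_{k=0}^n h_k(\Delta) x^k
= (1-x)^n \sum_{F \in \Delta} t^{|F|}, \qquad \text{where } \
t = \frac{x}{1-x}.
\end{equation}
The \emph{link} of $F \in \Delta$ is $\link_\Delta(F) = \{G \sm F :
F \subseteq G \in \Delta\}$. It has dimension $n-|F|-1$ if $\Delta$ is
\emph{pure}, that is, if all maximal faces have $n$ elements.

Triangulations are geometric. Given a triangulation $\Delta'$ of $\Delta$,
the \emph{carrier} of $G \in \Delta'$ is the smallest face of $\Delta$
whose geometric simplex contains that of $G$. For $F \in \Delta$, the faces
with carrier contained in $F$ form the \emph{restriction} $\Delta'_F$. If
$F \ne \varnothing$, this is a ball of dimension $|F|-1$, whose boundary
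consists of the faces with carrier properly contained in $F$. For
$F = \varnothing$ we use the convention $\theta(\{\varnothing\},x) = 1$. The
\emph{barycentric subdivision} $\sd(\Delta)$ is the triangulation whose
faces are the chains of nonempty faces of $\Delta$.

\subsection{Polynomials}
A polynomial $p(x)$ of degree at most $n$ is recorded by the form
$y^n p(x/y)$, and is recovered by setting $y=1$. We write $p^*(x,y) =
p(y,x)$ and call $p \in \RR[x,y]$ \emph{symmetric} if $p^* = p$. A form of
degree $n$ is \emph{unimodal} if its coefficients, ordered by the power of
$x$, weakly increase and then weakly decrease. It is
\emph{$\gamma$-positive} if it is a nonnegative linear combination of the
forms $(xy)^i (x+y)^{n-2i}$. We denote by
\[ \gG \subseteq \uU \subseteq \pP \]
the sets of finite sums of forms which are, respectively,
$\gamma$-positive; nonnegative, symmetric and unimodal; nonnegative and
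symmetric. A form belongs to one of these sets exactly when it has the
corresponding property. Each set is closed under sums and products (for
$\uU$, see \cite[Proposition~1]{Sta89}), and $\gG$ consists of the
polynomials in $x+y$ and $xy$ with nonnegative coefficients.

Every $p \in \RR[x,y]$ has a unique expression $p = a + yb$ with $a$ and $b$
symmetric, given by $b = (p-p^*)/(y-x)$. We set $\pi(p) = a$. The map $\pi$
is linear and, since $xb = (x+y)b - yb$,
\begin{equation} \label{eq:pi}
\pi(a + xb + yc) = a + (x+y)b \qquad \text{for all symmetric } a, b, c.
\end{equation}

Throughout, $u = y-x$. The forms of degree $n$ which record $h(\Delta,x)$
and, for a ball, $\theta(\Delta,x)$ are
\begin{equation} \label{eq:H-def}
H(\Delta) = \sum_{F \in \Delta} x^{|F|} u^{n-|F|}
= \sum_{k=0}^n h_k(\Delta) x^k y^{n-k}
\end{equation}
and $\Theta(\Delta) = H(\Delta) - y H(\partial\Delta)$, with
$\Theta(\{\varnothing\}) = 1$.

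\subsection{Spheres and balls}
Homology is reduced, with coefficients in a fixed field $\kk$. A complex is
\emph{Cohen--Macaulay} if the homology of the link of each face vanishes
below the dimension of that link. Such a complex $\Delta$ is pure, its links
are Cohen--Macaulay and, by theorems of Reisner and Stanley,
$h_k(\Delta) \ge 0$ for all $k$; see \cite[Sections~II.3--II.4]{StaCCA}.

A Cohen--Macaulay complex $\Delta$ is a \emph{homology sphere} if the top
homology of every link is $\kk$. It is a \emph{homology ball} if the top
homology of $\link_\Delta(F)$ is zero for the faces $F$ of a subcomplex
$\partial\Delta$, which is a homology sphere of dimension $\dim(\Delta)-1$,
and is $\kk$ for the remaining faces, called \emph{interior}. All faces of a
homology sphere count as interior. By the topological invariance of local
homology, both classes are closed under triangulation, and the boundary of a
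triangulated ball is the induced triangulation of its boundary.

We write $H^\circ(\Delta)$ for the first sum in (\ref{eq:H-def}), restricted
to interior faces. For a homology ball we have $H(\Delta) = H^\circ(\Delta)
+ uH(\partial\Delta)$ and hence
\begin{equation} \label{eq:H-theta}
H(\Delta) = \Theta(\Delta) + yH(\partial\Delta), \qquad
H^\circ(\Delta) = \Theta(\Delta) + xH(\partial\Delta).
\end{equation}
The next statement is a version of the Dehn--Sommerville equations (compare
\cite[Lemma~2.3]{Sta93}); we include the usual argument.

\begin{lemma} \label{lem:DS}
If $\Delta$ is a homology sphere, then $H(\Delta)$ is symmetric, so that
$\pi(H(\Delta)) = H(\Delta)$. If $\Delta$ is a homology ball, then
$\Theta(\Delta)$ is symmetric and $\pi(H(\Delta)) = \Theta(\Delta)$.
\end{lemma}

\begin{proof}
Let $\dim(\Delta) = n-1$. By the Euler--Poincar\'e formula for
$\link_\Delta(F)$, the sum $\sum_{F \subseteq G \in \Delta} (-1)^{n-|G|}$
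equals 1 if $F$ is interior, and 0 otherwise. Expanding $y^{|G|} =
(x+u)^{|G|}$, we get
\[ H(\Delta)^* = \sum_{G \in \Delta} y^{|G|} (-u)^{n-|G|}
= \sum_{G \in \Delta} (-1)^{n-|G|} \sum_{F \subseteq G} x^{|F|} u^{n-|F|}
= H^\circ(\Delta). \]
This settles the case of spheres. For a ball, $H(\partial\Delta)$ is
therefore symmetric and (\ref{eq:H-theta}) gives $\Theta(\Delta)^* =
H^\circ(\Delta) - xH(\partial\Delta) = \Theta(\Delta)$. The first equation
in (\ref{eq:H-theta}) now shows that $\pi(H(\Delta)) = \Theta(\Delta)$.
\end{proof}

\section{The locality formula}
\label{sec:locality}

This section proves the main theorem directly from
Equations~(\ref{eq:theta-def}) and~(\ref{eq:h-def}).

\begin{theorem} \label{thm:locality}
{\rm (\cite[Theorem~3.4]{Ath22})}
If $\Delta'$ is a triangulation of a pure simplicial complex $\Delta$, then
\begin{equation} \label{eq:locality}
h(\Delta',x) = \sum_{F \in \Delta} \theta(\Delta'_F,x) \,
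h(\sd(\link_\Delta(F)),x).
\end{equation}
\end{theorem}

\begin{proof}
Let $\dim(\Delta) = n-1$. For $F \in \Delta$, let $a_F$ be the sum of
$t^{|G|}$ over the faces $G \in \Delta'$ with carrier $F$. Since
$1/(1-x) = 1+t$,
\begin{equation} \label{eq:theta-a}
\frac{\theta(\Delta'_F,x)}{(1-x)^{|F|}}
= \sum_{E \subseteq F} a_E - (1+t) \sum_{E \subsetneq F} a_E
= a_F - t \sum_{E \subsetneq F} a_E,
\end{equation}
also when $F = \varnothing$. Let $c_F$ be the sum of $t^k$ over the chains
$F \subsetneq F_1 \subsetneq \cdots \subsetneq F_k$ in $\Delta$, where
$k \ge 0$. These chains correspond to the faces of $\sd(\link_\Delta(F))$,
so that $h(\sd(\link_\Delta(F)),x) = (1-x)^{n-|F|} c_F$. Grouping the chains
with $k \ge 1$ according to $F_1$ shows that $c_E = 1 +
t \sum_{F \supsetneq E} c_F$ for $E \in \Delta$. Therefore, the right-hand
side of (\ref{eq:locality}), divided by $(1-x)^n$, equals
\[ \sum_{F \in \Delta} \Big( a_F - t \sum_{E \subsetneq F} a_E \Big) c_F
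= \sum_{E \in \Delta} a_E \Big( c_E - t \sum_{F \supsetneq E} c_F \Big)
= \sum_{E \in \Delta} a_E = \frac{h(\Delta',x)}{(1-x)^n}. \qedhere \]
\end{proof}

\begin{remark}
Equation~(\ref{eq:theta-a}) is a face-counting analogue of
\cite[Lemma~4.1]{KMS19}, which relates theta polynomials to local
$h$-polynomials. Its advantage is that all lower terms have the same
coefficient $-t$. Thus, if $\eta$ is the matrix of strict inclusion on
$\Delta$, it is inverted by the familiar chain-counting identity
$(1-t\eta)^{-1} = \sum_{k \ge 0} t^k \eta^k$ of
\cite[Section~3.6]{StaEC1}. This explains why barycentric subdivisions
appear in the formula.
\end{remark}

The theorem from which (\ref{eq:locality}) was originally derived is now a
consequence of it. The \emph{local $h$-polynomial} of a triangulation
$\Gamma$ of the simplex $2^V$ is $\ell_V(\Gamma,x) = \sum_{F \subseteq V}
(-1)^{|V \sm F|} h(\Gamma_F,x)$, and the \emph{derangement polynomial}
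$d_{|V|}(x)$ is $\ell_V(\sd(2^V),x)$.

\begin{corollary} \label{cor:KMS}
{\rm (\cite[Theorem~4.4]{KMS19})}
If $\Gamma$ is a triangulation of $2^V$, then $\ell_V(\Gamma,x) =
\sum_{E \subseteq V} \theta(\Gamma_E,x) \, d_{|V \sm E|}(x)$.
\end{corollary}

\begin{proof}
Expand each $h(\Gamma_F,x)$ by Theorem~\ref{thm:locality}. The coefficient
of $\theta(\Gamma_E,x)$ in $\ell_V(\Gamma,x)$ is then
$\sum_{E \subseteq F \subseteq V} (-1)^{|V \sm F|} h(\sd(2^{F \sm E}),x)
= d_{|V \sm E|}(x)$.
\end{proof}

\section{Barycentric subdivisions}
\label{sec:bary}

This section establishes the one property of the barycentric factors in
(\ref{eq:locality}) that the applications require.

\begin{proposition} \label{prop:sd}
If $h_k(\Delta) \ge 0$ for all $k$, then $H(\sd(\Delta)) \in
\gG + x\gG + y\gG$.
\end{proposition}

The statement is implicit in \cite[Section~2.4]{Ath22}, where it comes from
interlacing polynomials. For symmetric $h$-vectors, the $\gamma$-positivity
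of $h(\sd(\Delta),x)$ was proven in \cite{BW08} and, combinatorially,
in~\cite{NPT11}. Our proof uses the derivation
\[ D = xy \left( \frac{\partial}{\partial x} +
\frac{\partial}{\partial y} \right) \]
of Dumont~\cite{Du96}, together with the observation of Ma, Ma and
Yeh~\cite{MMY19} that it preserves $\gG$; see~\cite{MMYY21} for related
arguments about nonsymmetric polynomials. We define operators on $\RR[x,y]$
by
\[ X(p) = D(p) + xp, \qquad Y(p) = D(p) + yp. \]
Since $D(u) = 0$, multiplication by $u$ commutes with $X$. Since $Y - X$ is
multiplication by $u$, the operators $X$ and $Y$ commute. The following lemma
is an operator form of the $h$-vector transformation of~\cite{BW08}.

\begin{lemma} \label{lem:XY}
If $\dim(\Delta) = n-1$, then $H(\sd(\Delta)) = \sum_{k=0}^n h_k(\Delta)
\, X^k Y^{n-k}(1)$.
\end{lemma}

\begin{proof}
An ordered set partition with $j$ blocks can receive a new element as a new
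block in $j+1$ ways, and inside an old block in $j$ ways. Since
\[ X(x^j u^i) = (j+1) \, x^{j+1} u^i + j \, x^j u^{i+1}, \]
induction on $m$ shows that $X^m(1)$ is the sum of $x^j u^{m-j}$ over the
ordered partitions of an $m$-element set, $j$ being the number of blocks.
Taking successive differences identifies the $j$-element faces of
$\sd(\Delta)$ having carrier $F$ with the ordered partitions of $F$ into $j$
blocks. Hence,
\[ H(\sd(\Delta)) = \sum_{F \in \Delta} u^{n-|F|} X^{|F|}(1)
= \sum_{F \in \Delta} X^{|F|} (Y-X)^{n-|F|}(1). \]
It remains to substitute the commuting operators $X, Y$ for the variables
$x, y$ in the polynomial identity (\ref{eq:H-def}).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sd}]
We have $D(x+y) = 2xy$ and $D(xy) = xy(x+y)$, so $D(\gG) \subseteq \gG$ by
the Leibniz rule. For $g \in \gG$,
\begin{align*}
X(g) &= D(g) + xg, \\
X(xg) &= x \left( D(g) + (x+y)g \right), \\
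X(yg) &= 2xyg + yD(g).
\end{align*}
Thus $X$ maps $\gG + x\gG + y\gG$ into itself and, by exchanging the
variables, so does $Y$. This set contains 1 and is closed under nonnegative
linear combinations, so the result follows from Lemma~\ref{lem:XY}.
\end{proof}

\section{Positivity and monotonicity}
\label{sec:monotone}

This section combines Theorem~\ref{thm:locality} with
Proposition~\ref{prop:sd}. Since theta polynomials are symmetric, a
triangulation $\Delta'$ of $\Delta$ is \emph{theta positive}, \emph{theta
unimodal} or \emph{theta $\gamma$-positive}, in the sense of~\cite{Ath22},
exactly when all the forms $\Theta(\Delta'_F)$ for $F \in \Delta$ lie in
$\pP$, $\uU$ or $\gG$, respectively.

\begin{theorem} \label{thm:monotone}
Let $\sS$ be one of $\pP, \uU, \gG$ and let $\Delta'$ be a triangulation of
a Cohen--Macaulay complex $\Delta$, such that $\Theta(\Delta'_F) \in \sS$
for all $F \in \Delta$.
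\begin{itemize}
\item[(a)] Both $H(\Delta')$ and $H(\Delta') - H(\sd(\Delta))$ lie in
$\sS + x\sS + y\sS$.
\item[(b)] If $\Delta$ is a homology sphere, then both lie in $\sS$.
\item[(c)] If $\Delta$ is a homology ball, then $\Theta(\Delta')$ and
$\Theta(\Delta') - \Theta(\sd(\Delta))$ lie in $\sS$.
\end{itemize}
\end{theorem}

Part (c) is the monotonicity theorem \cite[Theorem~4.2]{Ath22} in full. For
$\sS = \pP$ it gives the coefficientwise inequality $\theta(\Delta',x) \ge
\theta(\sd(\Delta),x)$, and for $\sS = \uU$ and $\sS = \gG$ it gives the
unimodality and $\gamma$-positivity assertions of that theorem. Part (b)
contains \cite[Corollary~3.9~(a)]{Ath22}.

\begin{proof}
In two variables, Equation~(\ref{eq:locality}) reads
\[ H(\Delta') = \sum_{F \in \Delta} \Theta(\Delta'_F) \,
H(\sd(\link_\Delta(F))). \]
The links are Cohen--Macaulay and $\gG \subseteq \sS$, so every summand lies
in $\sS + x\sS + y\sS$ by Proposition~\ref{prop:sd}. The summand for
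$F = \varnothing$ is $H(\sd(\Delta))$, which proves (a). By (\ref{eq:pi}),
the linear map $\pi$ sends $\sS + x\sS + y\sS$ into $\sS$. Parts (b) and (c)
follow by applying $\pi$ to (a) and using Lemma~\ref{lem:DS} for $\Delta'$
and $\sd(\Delta)$.
\end{proof}

\section{Antiprism triangulations}
\label{sec:antiprism}

This section proves the $\gamma$-positivity theorem for the \emph{antiprism
triangulation} $\sd_\aA(\Delta)$ of Izmestiev and Joswig~\cite{IJ03}; see
also \cite[Section~4]{ABK22}. A face of $\sd_\aA(\Delta)$ is specified by a
chain $\varnothing = F_0 \subsetneq F_1 \subsetneq \cdots \subsetneq F_k$ in
$\Delta$ and nonempty sets $U_i \subseteq F_i \sm F_{i-1}$ for
$1 \le i \le k$. Its vertices are the pairs $(F_i,v)$ with $v \in U_i$, and
its carrier is $F_k$. In particular, the restriction to an $n$-element face
of $\Delta$ is isomorphic to $\Gamma_n := \sd_\aA(2^{[n]})$, where
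$[n] = \{1, 2,\dots,n\}$.

\begin{theorem} \label{thm:antiprism}
{\rm (\cite[Corollary~6.1~(b)]{Ath22})}
If $\Delta$ is a homology sphere, then $h(\sd_\aA(\Delta),x)$ is
$\gamma$-positive.
\end{theorem}

This follows from Theorem~\ref{thm:monotone}~(b) and the next statement,
which was previously deduced from the stronger fact that
$\theta(\Gamma_n,x)$ is real-rooted \cite[Theorem~5.2]{ABK22}. We start from
the same description of faces by ordered partitions as in~\cite{ABK22}, but
replace interlacing by a differential equation.

\begin{proposition} \label{prop:antiprism}
We have $\Theta(\Gamma_n) \in \gG$ for all $n \ge 0$.
\end{proposition}

\begin{proof}
The case $n=0$ is trivial. Consider the formal power series
\[ \bT = \sum_{n \ge 1} \Theta(\Gamma_n) \frac{z^n}{n!}, \qquad
\bB = \sum_{n \ge 1} H(\partial\Gamma_n) \frac{z^n}{n!}, \]
whose coefficients are symmetric by Lemma~\ref{lem:DS}. By
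(\ref{eq:H-theta}), the exponential generating functions of $H(\Gamma_n)$
and $H^\circ(\Gamma_n)$, with constant terms 1, are
\[ \bH = 1 + \bT + y\bB, \qquad \bI = 1 + \bT + x\bB. \]

An interior face $G$ of $\Gamma_n$ amounts to an ordered partition of $[n]$
with a nonempty subset chosen in each block. Its weight $x^{|G|} u^{n-|G|}$
factors over the blocks, and the choices for a block of size $m$ have total
weight $(x+u)^m - u^m = y^m - u^m$. Hence $\bI = 1/(1 - e^{yz} + e^{uz})$.
Grouping all faces by their carriers gives $\bH = e^{uz} \, \bI$. Thus,
\[ \bI = \frac{e^{xz}}{N}, \qquad \bH = \frac{e^{yz}}{N}, \qquad
\text{where } \ N = e^{xz} + e^{yz} - e^{(x+y)z}. \]
With primes denoting derivatives in $z$, we have $N' = (x+y)N - ye^{xz} -
xe^{yz}$ and therefore
\[ \frac{\bH'}{\bH} = y\bI + x\bH - x = y + \bW, \qquad \text{where } \
\bW = (x+y)\bT + 2xy\bB. \]
In other words, $\bT' + y\bB' = (1 + \bT + y\bB)(y + \bW)$. We expand the
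product, replace $y^2$ by $y(x+y) - xy$ and use the uniqueness of the
expression $a + yb$, with $a$ and $b$ symmetric, to obtain
\begin{equation} \label{eq:system}
\begin{aligned}
\bT' &= (x+y)\bT + xy\bB + \bT\bW, \\
\bB' &= 1 + \bT + (x+y)\bB + \bB\bW.
\end{aligned}
\end{equation}
The series $\bT$ and $\bB$ have zero constant terms. If their coefficients
up to $z^n$ lie in $\gG$, then so do those of the right-hand sides of
(\ref{eq:system}), and hence so do the coefficients of $z^{n+1}$ in $\bT$
and $\bB$. The proposition follows by induction.
\end{proof}

\begin{example}
The system (\ref{eq:system}) yields $\Theta(\Gamma_1) = 0$,
$\Theta(\Gamma_2) = xy$, $\Theta(\Gamma_3) = 2xy(x+y)$ and
$\Theta(\Gamma_4) = 3xy(x+y)^2 + 11(xy)^2$. The last of these says that
$\theta(\Gamma_4,x) = 3x + 17x^2 + 3x^3$, which is indeed the difference of
$h(\Gamma_4,x) = 1 + 28x + 42x^2 + 4x^3$ and $h(\partial\Gamma_4,x) =
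1 + 25x + 25x^2 + x^3$.
\end{example}

\end{document}
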